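\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\av}{\mathrm{Av}}
\newcommand{\degree}{\mathrm{degree}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\qed}{\hfill \rule{1ex}{1ex}}
\newenvironment{proof}{\noindent{\bf Proof}: }{\qed\medskip}

\title{The Degree of a Permutation Class of Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pattern class is known to have polynomial growth exactly when it forbids a permutation of each of ten types. We show that if these permutations have length at most $k$ then the enumerating polynomial has degree $O(k^{7/2})$, and that this order is attained with only four forbidden permutations. For two forbidden permutations the degree is found exactly in one of the two families that arise, and to within an additive term of logarithmic order in the other.
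\end{abstract}

\section{Introduction}

A permutation \emph{contains} $\rho$ if some subsequence of it has its terms in the same relative order as those of $\rho$, and otherwise it \emph{avoids} $\rho$. The permutations avoiding all members of a set $\Pi$ form the \emph{pattern class} $\av(\Pi)$. A class $X$ has \emph{polynomial growth} if the number of its members of length $n$ is bounded by a polynomial in $n$. Kaiser and Klazar \cite{KK} showed that this number then agrees with a polynomial for all large $n$. We write $\degree(X)$ for the degree of that polynomial, taking it to be $-1$ if $X$ is finite.

Whether $\av(\Pi)$ has polynomial growth can be read off from $\Pi$: it does so precisely when $\Pi$ meets each of ten particular classes. This criterion is implicit in \cite{KK}, was stated by Huczynska and Vatter \cite{HV}, and is the main theorem of Albert, Atkinson and Brignall \cite{AAB}. Balogh, Bollob\'as and Morris \cite{BBM} extended the results of \cite{KK} to ordered graphs, and Homberger and Vatter \cite{HoV} gave an algorithm which computes the polynomial from a structural description of the class.

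The criterion makes no statement about the degree, and our purpose is to supply one. Let $D(k)$ be the largest degree of a polynomial growth class whose forbidden permutations have length at most $k$. Theorem \ref{main} strengthens the criterion and shows that
\[
D(k)=\Theta(k^{7/2}).
\]
The upper bound is proved in Section \ref{upper} and the lower bound in Section \ref{four}. We know of no earlier determination of the order of $D(k)$. The closest general estimate appears to be that of Vatter \cite{V}, which implies that every member of such a class is a union of $8k^3$ monotone subsequences. His hypothesis is weaker than ours, and under ours we shall reduce this number to $8k$.

With two restrictions, each of length at least three, it is shown in \cite{AAB} that the infinite classes of polynomial growth are the symmetries of the classes $\av(\alpha_r,\beta_{pq})$. Here $\alpha_r=12\cdots r$, and $\beta_{pq}$ is the decreasing permutation of length $s=p+q+2$ with its terms in positions $p+1$ and $p+2$ exchanged. That paper finds the degree when $r=3$ or $s=3$. In general it gives a lower bound of $(r-1)(s-2)-1$ and an upper bound of about $(r-1)^2(s-2)$, and we are not aware of any later improvement. In Section \ref{two} we show that the degree is $2(r-2)(s-2)$ if $pq=0$. Otherwise it is $2(r-2)s-\varepsilon_r$, where $\varepsilon_r$ depends only on $r$ and has order $\log r$.

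We shall need the following conventions. A permutation is identified with its plot, and for points $z,z'$ we write $z<z'$ if $z$ is both below and to the left of $z'$. A \emph{chain} is thus an increasing subsequence, and the words \emph{minimal} and \emph{maximal} refer to this partial order. The \emph{width} of a permutation is the length of its longest decreasing subsequence. By Mirsky's theorem, a finite partially ordered set whose chains have at most $b$ elements is a union of $b$ antichains; one consequence is that a permutation of width $b$ is a union of $b$ increasing subsequences. We also use the Erd\H{o}s--Szekeres theorem, that among $a^2+1$ points there is a monotone subsequence of length $a+1$. The sum $\sigma\oplus\tau$ has $\tau$ above and to the right of $\sigma$, and the skew sum $\sigma\ominus\tau$ has $\tau$ below and to the right. Sums and skew sums of $k$ copies of $\sigma$ are written $\oplus^k\sigma$ and $\ominus^k\sigma$. The increasing and decreasing permutations of length $k$ are $\iota_k$ and $\delta_k$.

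A \emph{block} is a monotone subsequence that is consecutive in both position and value. Let $m(\pi)$ be the least number of blocks into which $\pi$ can be partitioned, and $m^+(\pi)$ the least number of increasing blocks. Following \cite{AAB}, but in mirror image, we call $\pi$ \emph{irreducible} if it has no segment $i,i+1$, and we \emph{expand} a permutation by replacing its points by non-empty increasing blocks. Each $\pi$ is an expansion of a unique irreducible, which has length $m^+(\pi)$, and an irreducible of length $m$ has $\binom{n-1}{m-1}$ expansions of length $n$. An occurrence of an irreducible pattern uses at most one point of any increasing block. Hence, if every member of $\Pi$ is irreducible, $\av(\Pi)$ is closed under expansion, and when it has polynomial growth
\begin{equation}\label{irred}
\degree(\av(\Pi))=\max\{m^+(\pi):\pi\in\av(\Pi)\}-1.
\end{equation}

\section{Bounds for polynomial growth}\label{upper}

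For signs $e,e'\in\{+,-\}$ let $W_{ee'}$ be the class of concatenations of two monotone sequences, possibly empty, with directions $e$ and $e'$. Let $L_2$ be the class of sums of copies of $1$ and $21$, and $L_2^R$ its reverse. The \emph{ten classes} are the four classes $W_{ee'}$, their four inverses, $L_2$ and $L_2^R$. All ten grow exponentially, so $\Pi$ must meet each of them if $\av(\Pi)$ has polynomial growth. Our main result is a sharp form of the converse.

\begin{theorem}\label{main}
Let $k\geq 2$, and suppose that $\Pi$ includes a permutation of length at most $k$ from each of the ten classes. Then $m(\pi)\leq 3400\,k^{7/2}$ for every $\pi\in\av(\Pi)$. Consequently $\av(\Pi)$ has polynomial growth, and
\[
\degree(\av(\Pi))<3400\,k^{7/2}.
\]
For every $k\geq 32$ there is such a set $\Pi$, consisting of four permutations of length at most $k$, for which
\[
\degree(\av(\Pi))\geq \left\lfloor\sqrt{k/8}\right\rfloor^{7}.
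\]
\end{theorem}

Fix $k\geq2$, and call a permutation \emph{tame} if it avoids some member of length at most $k$ of each of the ten classes. Subpermutations, reverses and inverses of tame permutations are tame. We use only two consequences of tameness.
\begin{enumerate}
\item[(T1)] A tame permutation avoids $\oplus^k21$ and $\ominus^k12$.
\item[(T2)] A tame permutation does not have $k$ pairs of points $\{u_i,v_i\}$, each pair wholly to the left of the next, such that $u_1,\ldots,u_k$ is monotone, $v_1,\ldots,v_k$ is monotone, and every $u_i$ is above every $v_j$.
\end{enumerate}
The first holds because $\oplus^k21$ and $\ominus^k12$ contain all members of $L_2$ and $L_2^R$, respectively, of length at most $k$. For the second, by taking at most one point from each pair we could form any member of length at most $k$ of one of the classes $W_{ee'}^{-1}$.

The \emph{level} $f(z)$ of a point in a tame permutation is the largest $\ell$ such that the points $w<z$ contain $\oplus^\ell21$. Thus $0\leq f(z)<k$, and for every $d\geq0$:
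\begin{enumerate}
\item[(L)] If $z<z'$ and the points $w$ with $z<w<z'$ contain $\oplus^d21$, then $f(z')\geq f(z)+d$.
\end{enumerate}
In particular, the points of any one level avoid $1324$.

The upper bound rests on five lemmas. The first allows blocks to be counted in the parts of a partition.

\begin{lemma}\label{split}
Let the points of $\pi$ be partitioned into subpermutations $\pi_1,\ldots,\pi_c$. Among the pairs of points lying in different parts, suppose that $P$ are adjacent in position and $V$ are adjacent in value. Then $m(\pi)\leq\sum_i m(\pi_i)+P+V$. The same is true of $m^+$.
\end{lemma}

\begin{proof}
Partition each $\pi_i$ into blocks, and cut a block between successive points whenever these fail to be adjacent in $\pi$, either in position or in value. The resulting pieces are blocks of $\pi$. At each cut, either the left point is followed in position by a point of another part, or the lower point is followed in value by one. In this way different cuts account for different contributions to $P+V$.
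\end{proof}

Next we treat a single level. Let $\theta$ be a non-empty irreducible permutation avoiding $1324$. Claesson, Jel\'{\i}nek and Steingr\'{\i}msson \cite[Section 2]{CJS} colour the points of a $1324$-avoiding permutation from left to right. A point is made blue if there is an earlier and lower blue point, or if it would otherwise complete a red $132$; all other points are made red. They prove that no blue $213$ arises. So $\theta$ has a colouring in which
\begin{enumerate}
\item[(C)] the red points avoid $132$, the blue points avoid $213$, and there is no pair $z<z'$ with $z$ blue and $z'$ red.
\end{enumerate}
A \emph{column} of $\theta$ is a maximal increasing run of consecutive positions, and a \emph{row} is a maximal increasing run of consecutive values. Rows and columns are both called \emph{lines}. Give each line a red \emph{slot}, which is claimed by its last red point if it has one, and a blue slot, which is claimed by its first blue point if it has one. Let $\Delta$ be the number of unclaimed slots plus the number of points that claim two slots. Until Section \ref{two} we need only that $\Delta\geq0$.

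\begin{lemma}\label{slots}
A row and a column of $\theta$ share at most one point, and every point claims a slot. If $\theta$ has width at most $b$ then $|\theta|\leq 8b-4-\Delta$.
\end{lemma}

\begin{proof}
Two points sharing a row and a column would be the ends of an increasing block, contrary to irreducibility. Suppose that a red point $z$ is followed by a red point $u$ in its column and by a red point $v$ in its row. Then $u$ is above that row and $v$ is to the right of that column, so $zuv$ is a red $132$. Hence every red point claims a slot, and by symmetry so does every blue point. The number of slots is therefore $|\theta|+\Delta$.

If $zz'$ is a descent in adjacent positions, then $z$ is maximal or $z'$ is minimal, since otherwise the descent extends to a $1324$. There are at most $b$ maximal points, one of which is the last point, and at most $b$ minimal points, one of which is the first. So there are at most $2b-2$ descents and at most $2b-1$ columns. Taking inverses gives the same bound for rows, and so there are at most $8b-4$ slots.
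\end{proof}

It follows that $m^+(\pi)\leq 8b$ for every $1324$-avoiding $\pi$ of width at most $b$. The next lemma reduces the theorem to permutations of small width. As in \cite{HV,V} it is proved by examining rectangles, but we separate them by levels instead of by horizontal and vertical lines.

\begin{lemma}\label{cover}
A tame permutation can be partitioned into $4k$ increasing and $4k$ decreasing subsequences, some possibly empty.
\end{lemma}

\begin{proof}
Define the \emph{colevel} of a point to be its level in the reversed permutation. Write $R(z,z')$ for the set of points inside the open rectangle with opposite corners $z,z'$. By (L), $R(z,z')$ is increasing if $z,z'$ is an increasing pair on one level. Likewise it is decreasing if $z,z'$ is a decreasing pair on one colevel.

Set aside the points that are minimal or maximal within their level; they form $2k$ decreasing sequences. Set aside also the corresponding points for the reversed permutation, which form $2k$ increasing sequences. We claim that the remaining points of a given level and colevel include no monotone triple.

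By symmetry it is enough to exclude $z_1<z_2<z_3$. Choose $w<z_1$ and $w'>z_3$ on the same level as these points. On the same colevel choose $p_i$ above and to the left of $z_i$, and $q_i$ below and to the right of $z_i$. As $R(w,w')$ is increasing and includes $z_i$, it includes neither $p_i$ nor $q_i$. So $p_i$ is left of $w$ or above $w'$, and $q_i$ is right of $w'$ or below $w$. As $R(p_i,q_i)$ is decreasing and includes $z_i$, it includes neither $w$ nor $w'$. So we cannot have $p_i$ left of $w$ with $q_i$ below $w$, nor $p_i$ above $w'$ with $q_i$ right of $w'$. Two possibilities remain:
\begin{enumerate}
\item $p_i$ is left of $w$ and $q_i$ is right of $w'$;
\item $p_i$ is above $w'$ and $q_i$ is below $w$.
\end{enumerate}
The same one holds for two indices $i<j$. The increasing pair $z_i,z_j$ then lies in $R(p_j,q_i)$ in the first case and in $R(p_i,q_j)$ in the second. In each case the two corners form a decreasing pair on one colevel, a contradiction.

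Thus at most four points remain for each level and colevel, and at most $4k^2$ in all. Remove decreasing sequences of length $2k$ from these for as long as possible. At most $2k$ sequences are removed, and what is left has width less than $2k$, so is a union of $2k$ increasing sequences.
\end{proof}

The last two lemmas control the adjacencies between different levels. In both, $b$ and $d$ are positive integers.

\begin{lemma}\label{groups}
Let $\sigma$ have width at most $b$ and avoid $\oplus^{d+1}21$. If $E_1,\ldots,E_G$ are decreasing subsequences of length $2d+1$, each wholly to the left of the next, then $G\leq b$.
\end{lemma}

\begin{proof}
For $z\in E_g$, let $h(z)$ be the largest $\ell$ such that the points of $E_1\cup\cdots\cup E_{g-1}$ lower than $z$ contain $\oplus^\ell21$. Call $z$ \emph{marked} if some lower point $w$ of $E_g$ has $h(w)=h(z)$. Since $h$ takes at most $d+1$ values, each $E_g$ has at least $d$ marked points.

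For such $z$ and $w$, appending $zw$ to the sum that defines $h(w)$ gives a copy of $\oplus^{h(z)+1}21$ with highest point $z$. Hence $h(z)\leq d-1$, and $h(z')>h(z)$ for every $z'$ that is higher than $z$ and lies in a later $E_{g'}$. The marked points with a given value of $h$ therefore form a decreasing sequence. So there are at most $bd$ marked points, and $Gd\leq bd$.
\end{proof}

\begin{lemma}\label{pairs}
Suppose that each of the sequences $u_1,\ldots,u_n$ and $v_1,\ldots,v_n$ has width at most $b$ and avoids $\oplus^{d+1}21$, and that there is no set of $k$ indices on which both are increasing. Then $n\leq k\min(b^2,15bd^2)$.
\end{lemma}

\begin{proof}
By Mirsky's theorem the indices can be partitioned into fewer than $k$ sets, none of which has two indices on which both sequences increase. Let $A$ be one of these sets. Partition each sequence into $b$ chains. No two indices in $A$ belong to the same chain of $u$ and also to the same chain of $v$, so $|A|\leq b^2$.

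Now divide $A$ from left to right into groups of $4d^2+1$ indices and a smaller remainder. Each group has $2d+1$ indices on which $u$ is monotone, and if $u$ increases there then $v$ decreases. So each group gives a decreasing subsequence of length $2d+1$ in $u$ or in $v$. By Lemma \ref{groups} there are at most $2b$ groups, whence $|A|<(2b+1)(4d^2+1)\leq15bd^2$.
\end{proof}

\begin{proposition}\label{narrow}
If $\sigma$ is tame and has width at most $b$, then $m^+(\sigma)\leq200\,k^2b^{3/2}$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{split} to the partition of $\sigma$ into its levels. By Lemma \ref{slots} the levels themselves contribute at most $8kb$.

To bound $P$, consider the pairs $\{u,v\}$ in adjacent positions with $f(u)>f(v)$. Classify such a pair by the parity of its first position, by the power of two $D\geq1$ with $D\leq f(u)-f(v)<2D$, and by the integer $i\geq0$ with $iD\leq f(v)<(i+1)D$. Then
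\[
(i+1)D\leq f(u)<(i+3)D,
\]
and as $f(u)<k$ there are at most $k/D$ values of $i$ for each $D$.

The pairs of one type are disjoint. List them from left to right as $\{u_1,v_1\},\ldots,\{u_n,v_n\}$. Within either of the sequences $(u_j)$ and $(v_j)$ the levels differ by less than $2D$. By (L) each sequence avoids $\oplus^{2D+2}21$, and hence avoids $\oplus^{3D+1}21$.

Suppose that both sequences increase on $k$ indices, of which $j$ is the first and $j'$ the last. The point $v_{j'}$ is to the right of $u_j$ and has smaller level, so by (L) it is lower than $u_j$. Thus all $k$ of the chosen $v$'s are below all the chosen $u$'s, contrary to (T2). Lemma \ref{pairs} therefore applies with $d=3D$, and gives $n\leq k\min(b^2,135bD^2)$. Summing over the types,
\[
P\leq 2k^2\sum_{D=1,2,4,\ldots}\min\left(\frac{b^2}{D},\,135bD\right).
\]
The terms with $D\leq\sqrt{b/135}$ and the remaining terms form two geometric series, each with sum at most $2\sqrt{135}\,b^{3/2}$. So $P\leq93k^2b^{3/2}$. Taking inverses preserves levels and width, so $V$ has the same bound, and the result follows.
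\end{proof}

These results give the first half of Theorem \ref{main}.

\medskip
\begin{proof}
Every $\pi\in\av(\Pi)$ is tame. Take the partition in Lemma \ref{cover}, and let $\sigma$ be the union of its increasing sequences and $\tau$ the union of its decreasing sequences. Proposition \ref{narrow}, applied with $b=4k$ to $\sigma$ and to the reverse of $\tau$, gives $m(\sigma)+m(\tau)\leq3200\,k^{7/2}$.

Consider the pairs in adjacent positions with one point in $\sigma$ and one in $\tau$. Classify them by the two monotone sequences involved, by the parity of the first position, and by which of the two points is higher. There are at most $64k^2$ types. List the pairs of one type from left to right. If the increasing sequence supplies the higher points, a horizontal line passing between the points of the first pair separates the higher points of all these pairs from the lower ones. In the other case a line passing between the points of the last pair does so. By (T2) there are fewer than $k$ pairs of each type.

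The same count applies to pairs adjacent in value, so Lemma \ref{split} gives
\[
m(\pi)\leq3200\,k^{7/2}+128k^3\leq3400\,k^{7/2}.
\]
Finally, at most $2^j j!\binom{n-1}{j-1}$ permutations of length $n$ have $m(\pi)=j$, which gives the bound on the degree.
\end{proof}

\section{Four restrictions}\label{four}

In this section we prove the second half of Theorem \ref{main}. The sum in Proposition \ref{narrow} is dominated by pairs whose levels differ by about $\sqrt b$, and the construction is designed to have many such pairs.

Let $d\geq2$. For each quadruple $(g,h,i,j)$ with $1\leq g,i\leq d$ and $1\leq h,j\leq d^2$, take an \emph{upper} point followed immediately by a \emph{lower} point. Arrange these $d^6$ pairs from left to right in lexicographic order of $(g,h,i,j)$. Place all the upper points above all the lower points. Order the upper points from bottom to top lexicographically by $(g,-h,i,j)$, and the lower points by $(-g,-i,h,j)$. Call the resulting permutation $\phi$. It has the following properties.
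\begin{enumerate}
\item[(a)] Two upper points form a decreasing pair exactly when they have the same $g$ and different $h$. The upper points form a sum of skew sums of increasing sequences, and so avoid $2413$ and $3142$.
\item[(b)] Two lower points form a decreasing pair exactly when they have different $g$, or they have the same $g$ and the earlier one has the smaller $i$.
\end{enumerate}
Put $K=4d^2$ and $\gamma=(K+1)\,1\,(K+2)\,2\cdots(2K)\,K$.

\begin{lemma}\label{example}
The permutation $\oplus^d\phi$ avoids $\delta_K$, $\oplus^K21$, $\gamma$ and $\gamma^{-1}$.
\end{lemma}

\begin{proof}
Each of $\delta_K$, $\gamma$ and $\gamma^{-1}$ has its first term larger than its last. An occurrence of one of these would therefore lie in a single copy of $\phi$.

{\bf Case 1:} $\delta_K$. The upper points with a given $h$ form a chain, as do the lower points with a given $(g,i)$. So $\phi$ has width at most $2d^2<K$.

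{\bf Case 2:} $\oplus^K21$. Consider a sum of copies of $21$ in $\phi$. At most one summand has both an upper and a lower point. By (a), the summands made of upper points have distinct values of $g$, so there are at most $d$ of them. If two or more summands are made of lower points, then by (b) all their points have the same $g$. Reading these points upwards, $i$ never increases, and it decreases within each summand. So there are at most $d$ of these summands too. It follows that a sum of copies of $21$ in $\oplus^d\phi$ has at most $d(2d+1)<K$ summands.

{\bf Case 3:} $\gamma$. Suppose that $x_1y_1\cdots x_Ky_K$ is an occurrence in $\phi$. The pairs $x_ty_t$ consisting of lower points come first, then the mixed pairs, and then those consisting of upper points. Any two pairs form $3142$, so there is at most one pair of the last kind.

If $x_ty_t$ and $x_{t+1}y_{t+1}$ consist of lower points, then by (b) the points $x_t,y_t,x_{t+1}$ have the same $g$, and $i(x_{t+1})\leq i(x_t)<i(y_t)$. Since $x_{t+1}$ follows $y_t$, this forces $h(x_{t+1})>h(y_t)\geq h(x_t)$. So there are at most $d^2$ pairs of the first kind.

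Now consider only the mixed pairs, in which $x_t$ is upper and $y_t$ is lower. The $y_t$ have a common $g$, by (b). All the $x_t$ but the first lie between them in position, so have this same $g$, and then by (a) they have a common $h$. All the $y_t$ but the first and last lie between these in position, so have a common $(g,h)$, and then by (b) they have a common $i$. Hence there are at most $d^2+2$ mixed pairs. Altogether $K\leq2d^2+3$, which is false.

{\bf Case 4:} $\gamma^{-1}=24\cdots(2K)\,13\cdots(2K-1)$. An occurrence consists of $K$ decreasing pairs with disjoint ranges of values, any two of which form $2413$. At most one pair consists of upper points and at most one is mixed. The lower points fall into $d^2$ chains with consecutive values, one for each $(g,i)$, and each of the other pairs spans a boundary between these chains. So $K\leq d^2+1$, which is again false.
\end{proof}

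We have $\oplus^K21\in L_2$, $\gamma\in W_{++}^{-1}$ and $\gamma^{-1}\in W_{++}$, while $\delta_K$ belongs to the other seven classes. These four permutations have length at most $8d^2$. For $d=\lfloor\sqrt{k/8}\rfloor$ they therefore form a set $\Pi$ satisfying the hypothesis of Theorem \ref{main}. All four are irreducible. Since $\oplus^d\phi$ has at least $d^7$ descents, $m^+(\oplus^d\phi)\geq d^7+1$, and (\ref{irred}) gives $\degree(\av(\Pi))\geq d^7$. This completes the proof of Theorem \ref{main}.

\section{The degree when there are two restrictions}\label{two}

For two restrictions a much more precise statement is possible.

\begin{theorem}\label{twothm}
Let $r\geq3$ and $s=p+q+2\geq3$. Then
\[
\degree(\av(\alpha_r,\beta_{pq}))=
\begin{cases}
2(r-2)(s-2)&\mbox{if $p=0$ or $q=0$,}\\
2(r-2)s-\varepsilon_r&\mbox{if $p>0$ and $q>0$,}
\end{cases}
\]
where $\varepsilon_r$ depends only on $r$ and satisfies
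\[
\tfrac13\log_2(r-1)-3\;\leq\;\varepsilon_r\;\leq\;3\lceil\log_2(r-1)\rceil.
\]
\end{theorem}

Put $b=r-1$. We take complements, and so work with the classes
\[
X_{pq}=\av(\delta_{b+1},\ \iota_p\oplus21\oplus\iota_q).
\]
Since $X_{pq}$ and $X_{qp}$ are symmetric, we may assume that $p\geq1$. We first reduce to $X_{10}=\av(\delta_{b+1},132)$ and $X_{11}=\av(\delta_{b+1},1324)$.

\subsection{Dependence on {\boldmath $p$} and {\boldmath $q$}}

\begin{proposition}\label{reduce}
For $p,q\geq1$,
\begin{align*}
\degree(X_{p0})&=\degree(X_{10})+2(b-1)(p-1),\\
\degree(X_{pq})&=\degree(X_{11})+2(b-1)(p+q-2).
\end{align*}
\end{proposition}

\begin{proof}
For the upper bounds we record the positions and values of the minimal points, a device that goes back to Simion and Schmidt \cite{SS}. If $p\geq2$ and $q\geq0$, deleting the minimal points from a member of $X_{pq}$ leaves a member of $X_{p-1,q}$. There are at most $b$ minimal points, one in the first position and one of least value. For a permutation of length $n$ their positions and values can thus be chosen in $O(n^{2(b-1)})$ ways. Hence $\degree(X_{pq})\leq\degree(X_{p-1,q})+2(b-1)$. When $q\geq2$ we can reduce $q$ in the same way, using maximal points.

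We prove the lower bound for the second formula and indicate the change for the first at the end. Let $\theta$ be a longest irreducible in $X_{11}$, so that $|\theta|=\degree(X_{11})+1$ by (\ref{irred}). Partition $\theta$ into $b$ chains, allowing empty ones.

We claim that $\theta$ has exactly $b$ minimal points. If not, one of the chains, $C$, has no minimal point. Choose a minimal point $z$ less than all points of $C$, and replace $z$ by a decreasing block of size two. The result is irreducible. It has width at most $b$, since one of the new points can take the place of $z$ and the other can join $C$. An occurrence of $1324$ would have to use the two new points as its $32$, which is impossible because they are minimal. This contradicts the choice of $\theta$. Similarly $\theta$ has exactly $b$ maximal points. Each of the $b$ chains therefore begins at a minimal point and ends at a maximal point.

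Expand every point of $\theta$ into a long block, obtaining $\theta^*$. Let $B_1,\ldots,B_b$, from left to right, be the blocks arising from minimal points. By a \emph{gap} we mean a pair of successive points in one of the blocks of $\theta^*$. For each $i$ insert an increasing sequence $S_i$ of $p-1$ points, as follows. Their positions lie in gaps of the block immediately preceding $B_i$, or at the far left if $i=1$. Their values lie in gaps of the block immediately below $B_i$, or at the very bottom if $i=b$. Symmetrically, insert an increasing sequence $T_i$ of $q-1$ points above and to the right of each block arising from a maximal point. Choose all of the $2(b-1)(p+q-2)$ gaps used to be different, and call the result $\pi$.

Each $S_i$ is below and to the left of $B_i$. With the symmetric fact for the $T_i$, this shows that the $b$ chains extend to cover $\pi$. It also shows that no point outside $S=\bigcup S_i$ is less than a point of $S$, because the first point of $B_i$ is minimal in $\theta^*$ and each point of $T=\bigcup T_i$ is greater than a point of $\theta^*$. Further, $S_i$ is above and to the left of $S_{i+1}$, so a chain in $S$ has at most $p-1$ points. In an occurrence of $\iota_p\oplus21\oplus\iota_q$, therefore, only the first $p-1$ points can lie in $S$. Likewise only the last $q-1$ can lie in $T$. The other four would form $1324$ in $\theta^*$, which is impossible. Thus $\pi\in X_{pq}$.

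The chosen gaps cut the blocks of $\theta^*$ into $N=|\theta|+2(b-1)(p+q-2)$ pieces, and no two pieces lie in a common increasing block of $\pi$. For pieces of different blocks this holds because $\theta$ is irreducible. For pieces of one block it holds because the point inserted in a gap lies between the ends of that gap in only one coordinate: the block preceding $B_i$ is above $B_i$, and the block immediately below $B_i$ is to its right. The pieces can be lengthened independently without affecting the argument of the last paragraph. This gives $\Omega(n^{N-1})$ different members of $X_{pq}$ of length $n$, as required.

For the first formula the argument is the same, with $132$ in place of $1324$, and with the maximal points and the sequences $T_i$ left out.
\end{proof}

In \cite[Section 4.2]{AAB} it is shown that $\av(12\cdots r,231)$ has degree $2r-4$. This class is the reverse of $X_{10}$, so Proposition \ref{reduce} gives $\degree(X_{p0})=2(b-1)p$. That is the first case of Theorem \ref{twothm}.

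\subsection{Case {\boldmath $p=q=1$}}

Let $\mu(b)$ be the greatest length of an irreducible in $X_{11}$. By (\ref{irred}) and Proposition \ref{reduce}, the second case of Theorem \ref{twothm} holds with
\[
\varepsilon_r=8b-7-\mu(b).
\]
The two bounds on $\varepsilon_r$ are therefore the content of the next two lemmas.

\begin{lemma}\label{muupper}
$\mu(b)\leq8b-4-\frac13\log_2b$.
\end{lemma}

\begin{proof}
Let $\theta\in X_{11}$ be irreducible of length $\mu(b)$, with a colouring satisfying (C). Since $\delta_b$ is irreducible, $|\theta|\geq b$. By Lemma \ref{slots} it is enough to show that $|\theta|\leq2^{3\Delta}$.

We first show that a chain of one colour meets at most $\Delta$ columns and at most $\Delta$ rows. Call a slot \emph{bad} if it is unclaimed or its claimant claims two slots. The number of bad slots that are blue slots of columns or red slots of rows is at most $\Delta$.

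Let $z_1<\cdots<z_h$ be red points in distinct columns, and let $I$ be the set of those $i$ for which the blue slot of the column of $z_i$ is not bad. For $i\in I$ let $t_i$ be the first blue point in that column; by (C), $z_i<t_i$. As $t_i$ claims only one slot, there is an earlier blue point $y_i$ in its row. This point is in an earlier column, so is left of $z_i$ and of $z_h$. By (C) it is above $z_h$. It is also left of $z_1$, since otherwise $z_1y_iz_it_i$ would form $1324$.

If $i<j$ are in $I$ then $t_i$ is above $t_j$, since otherwise $z_it_iz_jt_j$ would form $1324$. Hence the $y_i$ lie in distinct rows, and all are less than the blue point $t_{\min I}$. As there is no blue $213$, they form a chain. We have thus passed from a red chain in $h$ distinct columns to a blue chain in $|I|$ distinct rows, lying wholly above and to the left of the red one. One point was lost for each of the $h$ columns whose blue slot is bad.

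Reflection in the antidiagonal, together with exchange of the colours, preserves (C) and the relation ``above and to the left'', and it exchanges rows with columns. So in the same way a blue chain in distinct rows gives a red chain in distinct columns, wholly above it and to its left, with one point lost for each of those rows whose red slot is bad. Alternate the two steps. The chains move strictly upwards, so eventually one is empty. Points of different chains form decreasing pairs, so no line is used twice. Hence $h\leq\Delta$. The same argument applies to a blue chain in distinct rows, and taking inverses gives the other two cases.

Now suppose that a red point claims only one slot. It is then followed by a red point in exactly one of its two lines, and we call the next red point in that line its \emph{parent}. Define parents of blue points symmetrically. This arranges the points into rooted trees, in which each point has at most two children. The roots claim two slots, so there are at most $\Delta$ trees. A path to a root is a chain of one colour, and each step of it enters a new row or a new column. So it has at most $2\Delta-2$ steps. Therefore $|\theta|\leq\Delta\,2^{2\Delta-1}\leq2^{3\Delta}$.
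\end{proof}

\begin{lemma}\label{mulower}
$\mu(b)\geq8b-7-3\lceil\log_2b\rceil$.
\end{lemma}

\begin{proof}
Put $j=\lceil\log_2b\rceil$. List the binary words of length $j-1$ lexicographically, and replace each of the last $b-2^{j-1}$ of them by its two extensions of length $j$. Call the resulting $b$ words \emph{leaves}. Their prefixes form a binary tree with $b-1$ other vertices. For a vertex $w$, let $A(w)$ be the set of those $t$ for which some leaf extending $w$ has exactly $t$ ones. By induction from the leaves, $A(w)$ is an interval of integers whose least member is the number of ones in $w$. For the empty word it is $\{0,\ldots,j\}$. As the longer leaves come last, for each non-leaf $w$ we have
\begin{equation}\label{weights}
\min A(w1)=\min A(w0)+1,\qquad \max A(w1)>\max A(w0).
\end{equation}
A \emph{node} is a pair $(t,w)$ with $t\in A(w)$. For each $t$ the nodes $(t,w)$ form a rooted tree under the prefix order. These $j+1$ trees have $b$ leaves in all.

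Choose intervals $I_w=[\lambda_w,\rho_w]\subset(0,1)$ of positive length so that $I_{w0}$ and $I_{w1}$ lie in the interior of $I_w$, with $I_{w1}$ wholly to the left of $I_{w0}$. Let $\pi$ be the permutation with two points for each node, namely
\[
x(t,w)=(t+\rho_w,\,-t-\lambda_w),\qquad y(t,w)=(t+1+\lambda_w,\,1-t-\rho_w).
\]
The endpoints of the intervals are all different, so no two points share a coordinate. For example, when $b=2$ we obtain $46718235$, an expansion of $351624$.

Call nodes $(t,w)$ and $(t',w')$ \emph{close} if $t=t'$, or if $|t-t'|=1$ and the node with the larger first entry has its interval wholly to the left of the other's. Comparing coordinates, we find for nodes $\nu,\nu'$ that:
\begin{enumerate}
\item $x(\nu)<x(\nu')$ exactly when $\nu$ is a proper descendant of $\nu'$;
\item $y(\nu')<y(\nu)$ exactly when $\nu$ is a proper descendant of $\nu'$;
\item $x(\nu)<y(\nu')$ exactly when $\nu$ and $\nu'$ are close;
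\item $y(\nu')<x(\nu)$ never holds.
\end{enumerate}
The points belonging to the nodes on a path from a root to a leaf form a chain, so $\pi$ has width at most $b$.

Suppose that $\pi$ contains $1324$. Its middle points cannot both be $x$-points, since two $x$-points with a common lower bound are comparable. Similarly they cannot both be $y$-points. So they are $x(t,w)$ and $y(t',w')$, for two nodes that are not close. The first and last points are then $x(t,v)$ and $y(t',v')$, where $I_v\subset I_w$ and $I_{v'}\subset I_{w'}$, with $(t,v)$ close to $(t',w')$ and $(t',v')$ close to $(t,w)$. It follows that $|t-t'|=1$, that $I_v$ is disjoint from $I_{w'}$, and that $I_{v'}$ is disjoint from $I_w$. So neither of $I_w,I_{w'}$ contains the other, and hence they are disjoint. But then they lie in the same order as $I_v,I_{w'}$, which makes $(t,w)$ close to $(t',w')$. This contradiction shows that $\pi\in X_{11}$.

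It remains to count the maximal increasing blocks. If $z<z'$ are successive points of a block, then every other point has the same order relation to $z$ as to $z'$. So $x(t,w)$ is the first point of a maximal increasing block in each of the following cases.
\begin{enumerate}
\item $(t,w)$ is a leaf, so that $x(t,w)$ is minimal. There are $b$ such nodes.
\item $(t,w)$ has two children, so that the points less than $x(t,w)$ have no greatest member. There are $b-(j+1)$ such nodes.
\item $w$ is not a leaf and $t=\min A(w0)$. By (\ref{weights}) the only child is $(t,w0)$, and $(t+1,w1)$ is a node. The point $y(t+1,w1)$ is greater than $x(t,w0)$ but not greater than $x(t,w)$. There are $b-1$ such nodes.
\item $w$ is not a leaf and $t=\max A(w0)+1$. By (\ref{weights}) this is a node, and its only child is $(t,w1)$. The point $y(t-1,w0)$ is greater than $x(t,w1)$ but not greater than $x(t,w)$. There are $b-1$ such nodes.
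\end{enumerate}
Thus at least $4b-j-3$ of the blocks begin with an $x$-point. Exchanging $x$ with $y$ reverses the partial order, so at least $4b-j-3$ of them end with a $y$-point. A block of both kinds has a point $x(\nu)$ followed immediately by a $y$-point. Here $\nu$ must be a root, since the $x$-point of its parent would be greater than $x(\nu)$ but not greater than the $y$-point. So at most $j+1$ blocks are of both kinds, and
\[
\mu(b)\geq m^+(\pi)\geq2(4b-j-3)-(j+1)=8b-7-3j.
\]
\end{proof}

Lemmas \ref{muupper} and \ref{mulower} complete the proof of Theorem \ref{twothm}.

\section{Discussion and remaining problems}

For forbidden permutations of length at most $k$, the largest degree of a polynomial growth class has order $k^{7/2}$. We have not tried to optimise the constants in Theorem \ref{main}, and we do not know whether $D(k)/k^{7/2}$ converges. Four restrictions suffice to reach this order, while by Theorem \ref{twothm} the largest degree with two restrictions is $2k^2+O(k)$. The order for three restrictions remains to be found, and the catalogue in \cite{AAB} is a natural starting point.

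We have determined the order of $\varepsilon_r$ but not its exact value. The case $r=3$ in \cite{AAB} gives $\varepsilon_3=3$, so the construction in Lemma \ref{mulower} is best possible when $b=2$. It would be interesting to know whether it is best possible whenever $b$ is a power of two.

\begin{thebibliography}{9}

\bibitem{AAB} M.~H. Albert, M.~D. Atkinson and R. Brignall, Permutation classes of polynomial growth, \emph{Ann. Comb.} 11 (2007), 249--264; arXiv:math/0603315.

\bibitem{BBM} J. Balogh, B. Bollob\'as and R. Morris, Hereditary properties of ordered graphs, in \emph{Topics in Discrete Mathematics}, Algorithms Combin. 26, Springer, 2006, 179--213.

\bibitem{CJS} A. Claesson, V. Jel\'{\i}nek and E. Steingr\'{\i}msson, Upper bounds for the Stanley--Wilf limit of 1324 and other layered patterns, \emph{J. Combin. Theory Ser. A} 119 (2012), 1680--1691; arXiv:1111.5736.

\bibitem{HoV} C. Homberger and V. Vatter, On the effective and automatic enumeration of polynomial permutation classes, \emph{J. Symbolic Comput.} 76 (2016), 84--96; arXiv:1308.4946.

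\bibitem{HV} S. Huczynska and V. Vatter, Grid classes and the Fibonacci dichotomy for restricted permutations, \emph{Electron. J. Combin.} 13 (2006), R54.

\bibitem{KK} T. Kaiser and M. Klazar, On growth rates of closed permutation classes, \emph{Electron. J. Combin.} 9(2) (2003), R10.

\bibitem{SS} R. Simion and F.~W. Schmidt, Restricted permutations, \emph{European J. Combin.} 6 (1985), 383--406.

\bibitem{V} V. Vatter, An Erd\H{o}s--Hajnal analogue for permutation classes, \emph{Discrete Math. Theor. Comput. Sci.} 18(2) (2016), \#4; arXiv:1511.01076.

\end{thebibliography}

\end{document}
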